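\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=4cm,bmargin=4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\one}{\mathsf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\sbs}{\subseteq}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[A short proof of $L$-embedding for free spaces]{A short proof of the $L$-embedding of Lipschitz-free spaces over geodesic spaces of locally finite length}
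\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space $Y$ is \emph{$L$-embedded in its bidual} when $Y^{**}$ is the $\ell_1$-sum of $Y$ and another subspace. Braga, Gartland, Lancien, Motakis, Perneck\'a, and Schlumprecht proved that the Lipschitz-free space $\F(X)$ has this property whenever $X$ is proper and geodesic and its $\HH^1$-measure is locally finite. We give a short proof, using only the Yosida--Hewitt decomposition and elementary facts about Lipschitz functions. The proof also identifies the complementary summand, and it extends the conclusion to every subset of $X$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F(X)$ be the Lipschitz-free space of a metric space $X$ (all definitions are in Section~\ref{sec:prelims}). The position of $\F(X)$ in its bidual depends strongly on the geometry of $X$. C\'uth, Kalenda, and Kaplick\'y \cite{CKK} proved that $\F(X)$ is complemented in $\F(X)^{**}$ when $X$ is a finite dimensional normed space. According to a recent preprint of C\'uth and Kalenda \cite{CK}, the separable Banach spaces $X$ with this property are exactly those isomorphic to a Hilbert space. The stronger property of $L$-embeddability was investigated by Braga, Gartland, Lancien, Motakis, Perneck\'a, and Schlumprecht. They showed in \cite[Theorem~A]{BGLMPS1} that it fails for the free space of any Banach space of dimension at least two, and they obtained the following positive result in \cite[Theorem~3.13]{BGLMPS2}.

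\begin{theorem*}[Theorem~\ref{thm:main}]
If a metric space $X$ is proper and geodesic and has locally finite $\HH^1$-measure, then $\F(X)$ is $L$-embedded in its bidual. In particular, $\F(X)$ is weakly sequentially complete.
\end{theorem*}

The proof in \cite{BGLMPS2}, which is the only one we know of, has three stages. First, Wa\.zewski parametrizations of the components of annuli are glued into a map from an $\R$-tree onto $X$. Kirchheim's differentiation theorem and area formula, with Godard's description of free spaces over trees \cite{Godard}, then exhibit $\F(X)$ as an isometric quotient $L_1/Z$. Second, a study of metric quotients of $X$ shows that $Z$ is closed under local convergence in measure. Third, a theorem of Godefroy on such quotients \cite[Th\'eor\`eme~3]{Godefroy} is applied.

The purpose of this note is to give a proof which needs none of these tools. It rests on two observations, both consequences of the fact that a $1$-Lipschitz function does not increase $\HH^1$-measure. The first is that Lipschitz constants on $X$ can be computed on a fixed countable family of \emph{disjoint} segments (Lemma~\ref{lem:segments}). Ordinary differentiation along these segments embeds $\Lip_0(X)$ isometrically into an $L_\infty$ space, so the Yosida--Hewitt decomposition splits each functional on $\Lip_0(X)$ into an element of $\F(X)$ and a singular part. The second is that a Lipschitz function can be made locally constant near a set of small measure by composing it with a map $\R\to\R$ close to the identity (Lemma~\ref{lem:flatten}). This makes the splitting unique, and the theorem follows. In the last section we note that the same lemma gives the result for all subsets of $X$.

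Several of these ideas have precedents. Representing $\F(X)$ as a quotient of an $L_1$ space is the strategy of \cite{BGLMPS2}, and Lemma~\ref{lem:flatten} takes the place of the Vanishing Supports proposition \cite[Proposition~3.7]{BGLMPS2}. Passing an $L$-decomposition to a quotient is a standard technique; see \cite{Godefroy} and \cite[Section~IV.1]{HWW}. The composition in Lemma~\ref{lem:flatten} is a known way to produce locally flat functions on $\HH^1$-null spaces; see \cite[Example~2.3(c) and Proposition~2.8]{Aliaga}. Finally, the estimate in Lemma~\ref{lem:segments} adapts the classical proof that the $\HH^1$-measure of a continuum is at least its diameter; see \cite[Chapter~3]{Falconer}.

\medskip
\noindent\textbf{AI usage statement.}
This note, including its proofs, was produced by an AI system.

\section{Notation and preliminaries}\label{sec:prelims}

\subsection{Banach spaces and $L$-embeddability}

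Scalars are real. A linear projection $P$ on a Banach space is an \emph{$L$-projection} if $\|z\|=\|Pz\|+\|z-Pz\|$ for every vector $z$. This identity forces $P$ to be bounded. A Banach space $Y$ is \emph{$L$-embedded in its bidual} if it is the range of an $L$-projection on $Y^{**}$. Every such space is weakly sequentially complete \cite[Lemme~4]{Godefroy}.

We use the classical description of the dual of $L_\infty$ in the following form.

\begin{theorem}[Yosida--Hewitt Decomposition; {\cite[Theorems~1.22--1.24 and~2.3]{YH}}]\label{thm:YH}
Let $(\Omega,\Sigma,\nu)$ be a $\sigma$-finite measure space. Every $\xi\in L_\infty(\nu)^*$ can be written as $\xi=g+s$, where $g\in L_1(\nu)$ acts by integration, and
\begin{enumerate}
\item $\|\xi\|=\|g\|_1+\|s\|$;
\item there is a decreasing sequence $(A_n)_n$ in $\Sigma$, with empty intersection, such that $s(h)=0$ whenever $h\in L_\infty(\nu)$ vanishes a.e.\ on some $A_n$.
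\end{enumerate}
\end{theorem}

Here $g$ and $s$ are the countably additive and purely finitely additive parts of $\xi$. Item~(2) is usually stated with $\nu'(A_n)\to0$, for a finite measure $\nu'$ equivalent to $\nu$. Removing the null set $\bigcap_nA_n$ from each $A_n$ gives the version above.

\subsection{Metric spaces}

A metric space $(X,d)$ is \emph{proper} if its closed balls are compact; it is then separable. It is \emph{geodesic} if any two points $x,y$ are the endpoints of an isometric copy of $[0,d(x,y)]$ in $X$. By a \emph{segment} we mean a subset of $X$ isometric to a nondegenerate interval of $\R$, which need not be closed. Segments are $\sigma$-compact, hence Borel.

The Lipschitz constant of $f\colon X\to\R$ is denoted by $\Lip(f)$. We say that $f$ is \emph{locally constant near} a set $A\sbs X$ if each point of $A$ has a neighborhood in $X$ on which $f$ is constant.

\subsection{Lipschitz-free spaces}

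Fix a base point $0\in X$, and write $B_r$ for the closed ball of radius $r$ around it. The Lipschitz functions $f\colon X\to\R$ with $f(0)=0$ form a Banach space $\Lip_0(X)$ with norm $\Lip(f)$. The \emph{Lipschitz-free space} $\F(X)$ is the closed subspace of $\Lip_0(X)^*$ spanned by the evaluations $\delta_x\colon f\mapsto f(x)$. Up to isometry, it does not depend on the base point. Its dual is $\Lip_0(X)$, so its canonical embedding in its bidual is the inclusion $\F(X)\sbs\Lip_0(X)^*$; see \cite{Weaver}. Approximating $\mu\in\F(X)$ by linear combinations of evaluations shows that
\begin{equation}\label{eq:pointwise}
\mu(f_k)\to\mu(f)\quad\text{whenever $(f_k)_k$ is bounded in $\Lip_0(X)$ and $f_k\to f$ pointwise.}
\end{equation}

\subsection{One dimensional Hausdorff measure}

The one dimensional Hausdorff measure $\HH^1$ is an outer measure on $X$ which is countably additive on Borel sets. The value $\HH^1(A)$ depends only on the isometry type of $A$, and on $\R$ it is the Lebesgue outer measure $\lambda(A)$; see \cite[Chapter~4]{Mattila}. A Lipschitz map multiplies diameters by at most its Lipschitz constant. Hence, if $\HH^1(A)<\infty$ and $f\colon A\to\R$ is $L$-Lipschitz, then
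\begin{equation}\label{eq:image}
\lambda(f(A))\le L\,\HH^1(A).
\end{equation}
The space $X$ has \emph{locally finite $\HH^1$-measure} if $\HH^1$ is finite on compact sets. For proper $X$, this means that $\HH^1(B_r)<\infty$ for all $r$.

\section{\texorpdfstring{Metric spaces with locally finite $\HH^1$-measure}{Metric spaces with locally finite length}}

We assume that $X$ has at least two points, since otherwise $\F(X)=\{0\}$.

\subsection{Differentiation along disjoint segments}

\begin{lemma}[Disjoint Segments]\label{lem:segments}
Let $X$ be a separable geodesic metric space. There is a countable family $\I$ of pairwise disjoint segments in $X$ such that
\[
\Lip(f)=\sup_{I\in\I}\Lip(f|_I)\quad\text{for every Lipschitz function } f\colon X\to\R.
\]
\end{lemma}

\begin{proof}
Let $Q\sbs X$ be countable and dense. For each pair of distinct points of $Q$, choose a compact segment with these endpoints, and list the chosen segments as $\Gamma_1,\Gamma_2,\dots$. The set $\Gamma_n\setminus\bigcup_{k<n}\Gamma_k$ is relatively open in $\Gamma_n$, so it is a countable disjoint union of segments. Let $\I$ consist of all these segments, for all $n$. Then $\I$ is a countable partition of $\bigcup_n\Gamma_n$.

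Let $f$ be Lipschitz and put $L=\sup_{I\in\I}\Lip(f|_I)\le\Lip(f)$. Take distinct $x,y\in Q$, and let $\Gamma$ be the segment chosen for them. As $f(\Gamma)$ is an interval containing $f(x)$ and $f(y)$, inequality \eqref{eq:image} gives
\[
|f(x)-f(y)|\le\lambda(f(\Gamma))\le\sum_{I\in\I}\lambda(f(\Gamma\cap I))\le L\sum_{I\in\I}\HH^1(\Gamma\cap I)=L\,\HH^1(\Gamma)=L\,d(x,y).
\]
Since $f$ is continuous and $Q$ is dense, $\Lip(f)\le L$.
\end{proof}

Let $\Omega=\bigcup_{I\in\I}I$. This is a Borel subset of $X$, and we equip its Borel sets with the $\sigma$-finite measure $\HH^1$. For each $I\in\I$, fix an isometry $\gamma_I$ from an interval of $\R$ onto $I$; it carries $\lambda$ to $\HH^1$. For $f\in\Lip_0(X)$, define $Df$ almost everywhere on $\Omega$ by
\[
Df(\gamma_I(t))=(f\circ\gamma_I)'(t).
\]

\begin{proposition}\label{prop:D}
The map $D\colon\Lip_0(X)\to L_\infty(\Omega)$ is a linear isometric embedding, and $D^*g\in\F(X)$ for every $g\in L_1(\Omega)$.
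\end{proposition}

\begin{proof}
A Lipschitz function on an interval is an indefinite integral of its derivative. Hence $\|Df\|_{L_\infty(I)}=\Lip(f|_I)$ for each $I\in\I$, and $D$ is isometric by Lemma~\ref{lem:segments}. For the same reason,
\[
D^*\one_{\gamma_I([a,b])}=\delta_{\gamma_I(b)}-\delta_{\gamma_I(a)}\in\F(X)
\]
for all $a<b$ in the domain of $\gamma_I$. These indicator functions span a dense subspace of $L_1(\Omega)$, and $\F(X)$ is closed.
\end{proof}

\subsection{Singular functionals}

\begin{definition}
A functional $\sigma\in\Lip_0(X)^*$ is \emph{singular} if there is a decreasing sequence $(A_n)_n$ of Borel subsets of $X$, with empty intersection, such that $\sigma(f)=0$ whenever $f\in\Lip_0(X)$ is locally constant near some $A_n$. We then say that $(A_n)_n$ \emph{carries} $\sigma$. The set of singular functionals is denoted by $\Sing(X)$.
\end{definition}

If $(A_n)_n$ carries $\sigma$ and $(A_n')_n$ carries $\sigma'$, then $(A_n\cup A_n')_n$ decreases to the empty set and carries every linear combination of $\sigma$ and $\sigma'$. Thus $\Sing(X)$ is a linear subspace of $\Lip_0(X)^*$. The next lemma provides many functions on which a singular functional vanishes.

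\begin{lemma}[Flattening]\label{lem:flatten}
Let $X$ be a proper metric space with locally finite $\HH^1$-measure, and let $(A_n)_n$ be a decreasing sequence of Borel subsets of $X$ with empty intersection. Then every $f\in\Lip_0(X)$ is the pointwise limit of a sequence $(f_k)_k$ in $\Lip_0(X)$ such that, for each $k$,
\begin{enumerate}
\item $\Lip(f_k)\le\Lip(f)$ and $|f_k|\le|f|$;
\item $f_k$ is locally constant near some $A_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Lip(f)=1$. Fix $k\ge1$, and truncate $f$ by setting
\[
h(x)=\max\{2k-d(x,0),0\}\quad\text{and}\quad u=\max\{-h,\min\{f,h\}\}.
\]
Then $u$ is $1$-Lipschitz, $|u|\le|f|$, and $u=0$ outside $B_{2k}$. On $B_k$ we have $|f|\le k\le h$, and so $u=f$ there.

Since $\HH^1(B_{2k})<\infty$, there is $n$ with $\HH^1(A_n\cap B_{2k})<1/k$. As $u(A_n)\sbs u(A_n\cap B_{2k})\cup\{0\}$, inequality \eqref{eq:image} shows that $u(A_n)$ is contained in an open set $V\sbs\R$ with $\lambda(V)<1/k$. Define
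\[
\varphi(t)=\int_0^t\one_{\R\setminus V}(r)\,dr\quad(t\in\R)\qquad\text{and}\qquad f_k=\varphi\circ u.
\]
The function $\varphi$ is $1$-Lipschitz and $\varphi(0)=0$, which gives (1). It is constant on each component of $V$, and $u$ is continuous and maps $A_n$ into $V$, which gives (2). Finally, $|\varphi(t)-t|\le\lambda(V)$ for all $t$, so $|f_k-f|<1/k$ on $B_k$. Hence $f_k\to f$ pointwise.
\end{proof}

\subsection{Main result}

\begin{theorem}[Main Theorem]\label{thm:main}
If a metric space $X$ is proper and geodesic and has locally finite $\HH^1$-measure, then
\[
\F(X)^{**}=\F(X)\oplus_1\Sing(X).
\]
Thus $\F(X)$ is $L$-embedded in its bidual and, in particular, weakly sequentially complete.
\end{theorem}

\begin{proof}
Let $\Phi\in\Lip_0(X)^*$. As $D$ is isometric, the Hahn--Banach theorem gives $\xi\in L_\infty(\Omega)^*$ with $D^*\xi=\Phi$ and $\|\xi\|=\|\Phi\|$. Take $g$, $s$, and $(A_n)_n$ as in Theorem~\ref{thm:YH}, so that $\Phi=D^*g+D^*s$. By Proposition~\ref{prop:D}, $D^*g\in\F(X)$. If $f\in\Lip_0(X)$ is locally constant near $A_n$, then $Df=0$ a.e.\ on $A_n$, and therefore $s(Df)=0$. So $D^*s\in\Sing(X)$. Moreover,
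\begin{equation}\label{eq:norms}
\|\Phi\|\le\|D^*g\|+\|D^*s\|\le\|g\|_1+\|s\|=\|\xi\|=\|\Phi\|.
\end{equation}

Now let $\mu\in\F(X)\cap\Sing(X)$ and $f\in\Lip_0(X)$. Apply Lemma~\ref{lem:flatten} to $f$ and to a sequence carrying $\mu$. Then $\mu(f_k)=0$ for all $k$, and $\mu(f)=0$ by \eqref{eq:pointwise}. Hence $\F(X)\cap\Sing(X)=\{0\}$.

We have shown that $\Lip_0(X)^*$ is the algebraic direct sum of $\F(X)$ and $\Sing(X)$. The associated linear projection $P$ onto $\F(X)$ sends $\Phi$ to $D^*g$, so it is an $L$-projection by \eqref{eq:norms}.
\end{proof}

\begin{remark}
The existence of the decomposition uses only that $X$ is separable and geodesic. Finiteness of the measure enters in its uniqueness, which can fail otherwise. For example, take $X=\R^2$, enumerate the rationals as $(q_j)_j$, and let $A_n=\R\times\{q_j:j\ge n\}$. A continuous function which is locally constant near $A_n$ is constant on every horizontal line. Thus $\delta_{(1,0)}-\delta_{(0,0)}$ is a nonzero singular element of $\F(\R^2)$.
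\end{remark}

\section{A remark on subsets}

By \cite[Theorem~B]{BGLMPS1}, $L$-embeddability of the free space passes from a complete metric space to its compact subsets and to its geodesically closed subsets. In our setting, Lemma~\ref{lem:flatten} shows that no condition on the subset is needed.

\begin{corollary}
Let $X$ be as in Theorem~\ref{thm:main}. For every nonempty $M\sbs X$, the space $\F(M)$ is $L$-embedded in its bidual.
\end{corollary}

\begin{proof}
Choose the base point in $M$, and let $N=\{f\in\Lip_0(X):f|_M=0\}$. Every $f\in\Lip_0(M)$ extends to $X$ with the same Lipschitz constant, by McShane's theorem \cite[Theorem~1.33]{Weaver}. So the adjoint of the restriction map identifies $\Lip_0(M)^*$ isometrically with $N^\perp\sbs\Lip_0(X)^*$. It identifies $\F(M)$ with the closed span of $\{\delta_x:x\in M\}$, which equals $N^\perp\cap\F(X)$ by the Hahn--Banach theorem. It therefore suffices to show that the $L$-projection $P$ constructed above maps $N^\perp$ into itself.

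Let $\Phi\in N^\perp$ and $f\in N$. Apply Lemma~\ref{lem:flatten} to $f$ and to a sequence carrying $\sigma=\Phi-P\Phi$. Since $|f_k|\le|f|$, each $f_k$ belongs to $N$. Thus $(P\Phi)(f_k)=\Phi(f_k)-\sigma(f_k)=0$, and $(P\Phi)(f)=0$ by \eqref{eq:pointwise}.
\end{proof}

\end{document}
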